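\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\surp}{\mathrm{Surp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Exact Solutions for Bargaining Networks\\ with Unequal Bargaining Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bargaining network, agents pair up along the edges of a weighted graph and
share the weight of the edge they use. An `unequal division' (UD) solution is a
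stable outcome in which every pair splits its surplus in a prescribed ratio.
Kanoria gave an FPTAS for UD solutions and asked whether an exact solution can
be found in polynomial time.

We show that it can, using the recent polynomial algorithm for approximate fixed
points in the sup norm. The number of arithmetic operations in our algorithm does
not depend on the weights. It is strongly polynomial if the split fractions have
$\poly(|V|)$ bits, and remains so if any fixed number of arbitrary real values
also occur among them.

We also show that the problem is as hard as solving simple stochastic games, even
on bipartite networks with just two, arbitrarily close, levels of bargaining
power. Finally, we reduce the number of rounds of local rebalancing needed for an
$\eps$-UD solution from $O(1/\eps^2)$ to $O(1/\eps)$, and prove this optimal.
\end{abstract}

\section{Introduction}

When a buyer and a seller negotiate, the price they agree on depends on what each
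could obtain from somebody else. Bargaining networks describe a whole market of
such negotiations. The standard prediction for them is a \emph{balanced outcome}
\cite{KT}: no two agents gain by leaving their partners for each other, and each
pair shares equally whatever remains after both have been paid their best
alternatives. Bayati et al.\ \cite{BBCKM} allowed this remainder to be shared in
unequal proportions, to reflect differences in bargaining power. The resulting
outcomes are called \emph{unequal division (UD) solutions}.

Balanced outcomes can be computed exactly in polynomial time \cite{KT}. For UD
solutions, Kanoria \cite{Kanoria} proved that when weights are at most $1$, a
stable outcome with division errors at most $\eps$ can be found in time
$\poly(|V|,1/\eps)$. His algorithm finds a stable outcome and then rebalances it
locally for $O(1/\eps^2)$ rounds. Solutions can have exponentially large
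denominators, so this falls well short of exact computation, which he left as an
open problem.

\paragraph{Contributions.}
We prove three results.
\begin{itemize}
\item An exact UD solution can be computed in polynomial time, on every graph
and for all rational weights and split fractions. The operation count is
independent of the weights, and of any fixed number of values taken by the split
fractions (Theorem~\ref{thm:main}).
\item A stable outcome can be turned into an $\eps$-UD solution in $O(1/\eps)$
rounds of local communication, and no local algorithm does better
(Theorem~\ref{thm:local}).
\item The values of any stopping simple stochastic game can be read from the
unique UD solution of a bipartite network of linear size
(Theorem~\ref{thm:hard}).
\end{itemize}
We do not obtain a strongly polynomial algorithm when the split fractions take an
unbounded number of arbitrary real values. By the third result, such an algorithm
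would also solve stopping simple stochastic games with arbitrary probabilities in
strongly polynomial time. As far as we know, that problem is open.

\subsection{Model}

We use the model of \cite{Kanoria}, in which each player makes at most one trade.
An \emph{instance} is a graph $G=(V,E)$ with weights $w_{ij}>0$ and \emph{split
fractions} $r_{ij}=1-r_{ji}\in(0,1)$ on its edges. We assume $E\neq\emptyset$ and
write $n=|V|$ and $W=\max_e w_e$. The neighbors of $i$ form the set $\partial i$,
and $\norm{\cdot}$ is the sup norm.

For a matching $M$, let
\begin{align*}
\cA_M&=\{\gamma\in\R^V:\ \gamma_i+\gamma_j=w_{ij}\text{ for }(ij)\in M,\
        \gamma_i=0\text{ for unmatched }i\},\\
\cC_M&=\{\gamma\in\cA_M:\ \gamma\ge0,\
        \gamma_i+\gamma_j\ge w_{ij}\text{ for }(ij)\in E\}.
\end{align*}
The pair $(\gamma,M)$ is a \emph{stable outcome} if $\gamma\in\cC_M$. Note that
$\cC_M\subseteq[0,W]^V$. For $(ij)\in M$, the \emph{best alternative} of $i$ and
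the \emph{surplus} of the edge are
\[
\alpha_i(\gamma)=\max\bigl(\{0\}\cup\{w_{ih}-\gamma_h:h\in\partial i\setminus j\}\bigr),
\qquad \surp_{ij}(\gamma)=w_{ij}-\alpha_i(\gamma)-\alpha_j(\gamma).
\]

\begin{definition}
A stable outcome $(\gamma,M)$ is an \emph{$\eps$-UD solution} if
$|\gamma_i-\alpha_i-r_{ij}\surp_{ij}|\le\eps$ for all $(ij)\in M$. It is a
\emph{UD solution} if this holds with $\eps=0$.
\end{definition}

The \emph{rebalancing operator} $\sT:\cA_M\to\cA_M$ gives $0$ to unmatched
players, and
\begin{equation}\label{eq:T}
(\sT\gamma)_i=\alpha_i+r_{ij}\surp_{ij}=r_{ij}w_{ij}+r_{ji}\alpha_i-r_{ij}\alpha_j
\qquad\text{for }(ij)\in M.
\end{equation}
Its damped version is $\sS\gamma=(\gamma+\sT\gamma)/2$.

The \emph{slack} of an edge $(ih)$ is $\gamma_i+\gamma_h-w_{ih}$. For a matched
player $i$, let $\cF_i$ be the set of affine functions of $\gamma$ consisting of
$\gamma_i$ and the slacks of the edges at $i$ that are not in $M$. Put
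$s_i(\gamma)=\min_{f\in\cF_i}f(\gamma)=\gamma_i-\alpha_i$. On $\cA_M$ we have
$\surp_{ij}=s_i+s_j$, and therefore
\begin{equation}\label{eq:residual}
\gamma_i-(\sT\gamma)_i=r_{ji}s_i-r_{ij}s_j \qquad\text{for }(ij)\in M.
\end{equation}

An \emph{operation} is an addition, subtraction, multiplication, division or
comparison of real numbers, or a bit operation. An algorithm is \emph{strongly
polynomial} if it uses $\poly(n)$ operations and, on rational input, all its
numbers have length polynomial in the input length.

\subsection{Related work}

Balanced outcomes are the case $r_{ij}\equiv1/2$. Besides the algorithm of
Kleinberg and Tardos \cite{KT}, they can be computed through cooperative game
theory \cite{Bateni}, and they are the limits of local edge balancing
\cite{Azar}. For general split fractions we know of no improvement on the FPTAS
of \cite{Kanoria}. We use two facts from this literature. The \emph{matching LP}
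maximizes $\sum_e w_ex_e$ subject to $x\ge0$ and
$\sum_{j\in\partial i}x_{ij}\le1$ for all $i$.

\begin{lemma}[see \cite{KT,Kanoria}]\label{lem:stable}
The set $\cC_M$ is nonempty if and only if the incidence vector of $M$ is optimal
for the matching LP.
\end{lemma}

\begin{lemma}[\cite{Kanoria}]\label{lem:S}
The operators $\sT$ and $\sS$ are non-expansive in sup norm, and $\sS$ maps
$\cC_M$ into itself.
\end{lemma}

The first claim of Lemma~\ref{lem:S} is visible in \eqref{eq:T}. For the second,
\eqref{eq:residual} shows that on $\cC_M$ a matched player $i$ loses at most
$s_i/2$ under $\sS$, so no earning or slack becomes negative.

\subsubsection{Relationship to stochastic games and fixed points}

Celis, Devanur and Peres \cite{CDP} analyzed symmetric edge balancing by viewing
it as a random-turn game. Peres and \v{S}uni\'c \cite{PS} gave a polynomial
algorithm for a related game, tug-of-war with a constant bias on an undirected
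graph. Theorem~\ref{thm:hard} shows that once the bias may vary, bargaining
networks express general simple stochastic games \cite{Condon}.

A polynomial algorithm for those games was found only this year. It follows from
a subroutine in OpenAI's work on linear programming \cite{OpenAI}, which yields
the theorem below. Proofs are given by Fearnley \cite[Theorem~4.1]{Fearnley} for
contractions, and by Lu, Xiao and Fang \cite[Section~3.3]{LXF} for non-expansive
maps.

\begin{theorem}[\cite{OpenAI,Fearnley,LXF}]\label{thm:fp}
Let $f:[0,1]^d\to[0,1]^d$ be non-expansive in sup norm, and be given by an oracle
that evaluates it to any requested precision. A rational point $x$ with
$\norm{f(x)-x}\le2^{-q}$ can be found deterministically in time $\poly(d,q)$.
\end{theorem}

Our exact algorithm relies on this theorem; Theorems~\ref{thm:local} and
\ref{thm:hard} do not. The closest work in method is \cite{LXF}, which solves
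stochastic mean-payoff games with a fixed number of random vertices in strongly
polynomial time. From it we take the plan of shortening the input by the method
of Frank and Tardos \cite{FT}, applying Theorem~\ref{thm:fp}, and carrying a
basis back to the original data. Their result does not cover our setting, where
every matched edge acts as a random vertex. We have to shorten the split
fractions together with the weights, although the solution depends on them
nonlinearly, and we have to enforce stability.

\subsection{Outline of the paper}

Section~\ref{sec:main} gives the exact algorithm and derives its guarantee from
two lemmas, which are proved in Section~\ref{sec:proofs}. The local algorithm is
in Section~\ref{sec:local}, and its analysis in Appendix~\ref{app:local}.
Section~\ref{sec:hard} discusses the reduction from stochastic games, which is
constructed in Appendix~\ref{app:hard}.

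\section{Main results}\label{sec:main}

We measure the split fractions by two parameters.

\begin{definition}
An instance has \emph{type $(k,b)$} if it is given with real numbers
$\theta_1,\dots,\theta_k\in(0,1)$ such that each split fraction is either some
$\theta_l$, some $1-\theta_l$, or a rational number written in binary with
denominator at most $2^b$.
\end{definition}

Each $\theta_l$ may occur on any number of edges, and the weights are
unrestricted.

\begin{theorem}\label{thm:main}
Fix $k\ge0$. There is a deterministic algorithm that takes an instance of type
$(k,b)$ with arbitrary positive real weights and, after $\poly(|V|,b)$
operations, returns
\begin{itemize}
\item an exact UD solution, if one exists;
\item the message {\sc unstable}, otherwise.
\end{itemize}
On rational input it runs in polynomial time in the bit model.
\end{theorem}

Every rational instance has type $(0,b)$ with $b$ at most the input length, so
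this answers the question of \cite{Kanoria}. The algorithm is strongly polynomial
whenever $b\le\poly(n)$. This covers, for example, markets with a fixed number of
classes of players, where surplus is split in the ratio of the bargaining powers
of the classes, whatever these powers are.

For unrestricted real data, we can replace $1/\eps$ in the FPTAS by
$\log(1/\eps)$, drop the bound on the weights, and make the error relative.

\begin{corollary}
Given $\eps\in(0,1)$ and any real instance that admits a UD solution,
$\poly(|V|,\log(1/\eps))$ operations suffice to find a stable outcome with
\[
|\gamma_i-\alpha_i-r_{ij}\surp_{ij}|\le\eps\,\surp_{ij}\qquad\text{for all }(ij)\in M.
\]
\end{corollary}
\begin{proof}
Let $b=\lceil\log_2(1/\eps)\rceil$. By binary search, round the split fraction of
each edge to a nearest odd multiple of $2^{-b}$. This does not affect stability.
Existence of a UD solution is equivalent to existence of a stable outcome
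\cite{BBCKM}, so Theorem~\ref{thm:main} with $k=0$ solves the rounded instance.
No fraction has moved by more than $\eps$.
\end{proof}

The algorithm of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item Replace $(w,\theta)$ by rational data $(w',\theta')$ of length $\poly(n,b)$.
\item Solve the new instance exactly, and record which constraints determine the
solution.
\item Solve those constraints as equations with the original data.
\end{enumerate}

We begin with step 2. A \emph{pattern} $\pi$ consists of a matching $M$ and a
choice of $f_i\in\cF_i$ for each matched player $i$. It is a guess of where each
best alternative lies. Let $P_\pi$ be the polytope of all $\gamma$ satisfying
\begin{align}
&\gamma\in\cC_M,\qquad f_i(\gamma)\le f(\gamma)
   &&\text{for all matched $i$ and all }f\in\cF_i,\label{eq:P1}\\
&r_{ji}f_i(\gamma)=r_{ij}f_j(\gamma)&&\text{for all }(ij)\in M.\label{eq:P2}
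\end{align}
By \eqref{eq:residual}, every point of $P_\pi$ is a UD solution. We write
$P_\pi(w,\theta)$ when the data vary.

\begin{lemma}\label{lem:rational}
Given a rational instance, one can in polynomial time either certify that it has
no stable outcome, or find a pattern $\pi$ and a vertex of $P_\pi$.
\end{lemma}

For step 1, we would like $(w',\theta')$ to give every relevant determinant the
same sign as $(w,\theta)$ does. This is impossible in general, because $\theta$
may satisfy a polynomial equation with no rational solution. In particular, the
equations recorded in step 2 may be singular at $\theta$. We therefore imitate
the signs along a curve that tends to $\theta$, and pass to the limit in step 3.

Given integers $D\ge1$ and $B\ge2$, a \emph{test polynomial} is an expression
\[
Q(w,\theta)=\sum_{e\in E}\ \sum_{|\nu|\le D}a_{e,\nu}\,w_e\,\theta^\nu,
\qquad a_{e,\nu}\in\mathbb{Z},\quad\sum_{e,\nu}|a_{e,\nu}|\le B,
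\]
where $\theta^\nu=\theta_1^{\nu_1}\cdots\theta_k^{\nu_k}$. The curve is
\begin{equation}\label{eq:curve}
\theta_l(\tau)=\theta_l+\tau^{(D+1)^{l-1}},\qquad l=1,\dots,k.
\end{equation}

\begin{lemma}\label{lem:short}
Fix $k$. From real $w>0$ and $\theta\in(0,1)^k$ one can compute, in
$\poly(|E|,D,\log B)$ operations, rational $w'>0$ and $\theta'\in(0,1)^k$ of
length $\poly(|E|,D,\log B)$ such that every test polynomial $Q$ satisfies:
\begin{enumerate}[(a)]
\item If $Q$ does not involve $\theta$, then $Q(w')$ and $Q(w)$ have the same
sign in $\{-,0,+\}$.
\item If $Q(w,\theta(\tau))>0$ for all sufficiently small $\tau>0$, then
$Q(w',\theta')>0$.
\end{enumerate}
On rational input, all intermediate numbers have polynomial length.
\end{lemma}

For $k=0$ this is the theorem of Frank and Tardos \cite{FT}.
Table~\ref{tab:alg} puts the steps together.

\begin{table}[t]
\caption{Algorithm that computes an exact UD solution}\label{tab:alg}
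\centering
\begin{tabular}{ll}
\hline
\multicolumn{2}{l}{\rule{0pt}{2.6ex}{\sc Exact Division}( Instance of type $(k,b)$ with data $w,\theta$ )}\\[2pt]
\hline
1: & \rule{0pt}{2.6ex}$D\leftarrow2n+1$, \ $B\leftarrow(9\cdot2^b)^{2n+1}$\\[2pt]
2: & Compute $(w',\theta')$ by Lemma~\ref{lem:short}\\[2pt]
3: & Apply Lemma~\ref{lem:rational} to the instance with data $(w',\theta')$\\[2pt]
4: & If it has no stable outcome, return {\sc unstable}\\[2pt]
5: & Let $\pi$ be the pattern found, $M$ its matching, and $\gamma'$ the vertex\\[2pt]
6: & $J\leftarrow$ $n$ linearly independent constraints of $P_\pi(w',\theta')$ tight at $\gamma'$\\[2pt]
7: & $\gamma(\tau)\leftarrow$ solution of the equations $J$ with data $(w,\theta(\tau))$, for indeterminate $\tau$\\[2pt]
8: & Return $(\lim_{\tau\downarrow0}\gamma(\tau),\,M)$\\[2pt]
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
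The vertices of the matching LP are half-integral \cite{Schrijver}. For two
vertices $x,\tilde x$, the form $2w\cdot(x-\tilde x)$ thus has integer
coefficients whose absolute values sum to at most $2n\le B$. By
Lemma~\ref{lem:short}(a), the same vertices are optimal for $w$ and for $w'$. By
Lemma~\ref{lem:stable}, Line 4 returns {\sc unstable} exactly when the original
instance has no stable outcome. We show that in all other cases Line 8 returns a
UD solution.

Write each equation in \eqref{eq:P1}--\eqref{eq:P2} as two inequalities, and
clear the denominator of any rational split fraction. Every constraint then has
the form $a(\theta)\cdot\gamma\ge c(w,\theta)$. Here $c$ and the entries of $a$
are integer polynomials of degree at most one in $\theta$, and $c$ is homogeneous
linear in $w$. The absolute values of all the coefficients in one constraint sum
to at most $9\cdot2^b$.

Let $A_J\gamma=c_J$ be the equations $J$, and let $\Delta(\theta)=\det A_J$.
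Wherever $\Delta\ne0$, every constraint $(a,c)$ satisfies
\begin{equation}\label{eq:cramer}
\Delta^2\,\bigl(c-a\cdot A_J^{-1}c_J\bigr)
=\Delta\cdot\det\begin{pmatrix}A_J&c_J\\ a&c\end{pmatrix}.
\end{equation}
The sum of the absolute coefficients of a determinant is at most the product of
the corresponding sums for its rows. So the right side of \eqref{eq:cramer} is a
test polynomial for the $D$ and $B$ of Line 1.

Since $\Delta(\theta')\neq0$, the polynomial $u\mapsto\Delta(\theta+u)$ is not
identically zero. Its degree is at most $D$, so \eqref{eq:curve} sends its
distinct monomials to distinct powers of $\tau$. Hence $\Delta(\theta(\tau))$ is a
nonzero polynomial in $\tau$, and $\gamma(\tau)$ is defined for all small
$\tau>0$.

Suppose $\gamma(\tau)$ violates some constraint of $P_\pi(w,\theta(\tau))$ for
arbitrarily small $\tau>0$. Along the curve, \eqref{eq:cramer} is a polynomial in
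$\tau$, so it is then positive for all small $\tau>0$. By
Lemma~\ref{lem:short}(b) it is positive at $(w',\theta')$. This says that
$\gamma'$ violates the same constraint, a contradiction. Therefore
\[
\gamma(\tau)\in P_\pi(w,\theta(\tau))\subseteq[0,W]^V
\qquad\text{for all small }\tau>0.
\]
A bounded rational function has a limit as $\tau\downarrow0$. The constraints are
continuous in $\tau$, so this limit lies in $P_\pi(w,\theta)$ and is a UD
solution.

Lines 2--6 take $\poly(n,b)$ operations by the two lemmas. By Cramer's rule,
$\gamma_i(\tau)$ is a quotient of two determinants. These are polynomials in
$\tau$ of degree at most $n(D+1)^k$, and we compute them by interpolation. If
$\tau^d$ is the lowest power that occurs in the denominator, the limit is the
quotient of the two coefficients of $\tau^d$. For fixed $k$ this takes
$\poly(n)$ operations, on numbers of polynomial length if the input is rational.
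\end{proof}

\subsection{An Optimal Local Algorithm}\label{sec:local}

{\sc Exact Division} is centralized. Suppose instead that the players have reached
a stable outcome $(\gamma^0,M)$ and must rebalance it themselves. In a
\emph{local algorithm}, each player initially knows $\eps$, her partner, her
earning and the data on her own edges. In each round she exchanges arbitrary
messages with her neighbors, and at the end she announces her partner and her
earning.

The algorithm of \cite{Kanoria}, with damping factor $1/2$, iterates $\sS$ for
$O(1/\eps^2)$ steps. We let each player also give a decreasing weight to her
initial earning:
\begin{equation}\label{eq:halpern}
\gamma^{t}=\frac{2}{t+2}\,\gamma^0+\frac{t}{t+2}\,\sS\gamma^{t-1},\qquad t\ge1.
\end{equation}
One step takes two rounds: neighbors exchange earnings, and then partners exchange
best alternatives.

\begin{theorem}\label{thm:local}
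Consider instances with weights at most $1$.
\begin{enumerate}[(i)]
\item For every $t\ge0$, the outcome $(\gamma^t,M)$ is an $\frac{8}{t+3}$-UD
solution.
\item For $0<\eps<1/32$, every local algorithm that turns stable outcomes into
$\eps$-UD solutions needs at least $\frac1{4\eps}-9$ rounds, even on paths.
\end{enumerate}
\end{theorem}

The scheme \eqref{eq:halpern} is Halpern's iteration \cite{Halpern}, and its
$O(1/t)$ rate in normed spaces is due to Sabach and Shtern \cite{SS}. Part (i)
combines their argument with Lemma~\ref{lem:S}. Both parts are proved in
Appendix~\ref{app:local}.

\section{Proofs of Lemmas \ref{lem:rational} and \ref{lem:short}}\label{sec:proofs}

Theorem~\ref{thm:fp} concerns self-maps of a cube, while we need a point of
$\cC_M$. The distinction matters: an example in \cite{Kanoria} has exponentially
small division errors and yet violates stability by a constant. We first
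construct a non-expansive retraction onto $\cC_M$.

\begin{lemma}\label{lem:retract}
Let the weights be rational and $\cC_M\ne\emptyset$. There is a non-expansive map
$\Pi:\R^V\to\cC_M$ that fixes every point of $\cC_M$ and can be evaluated at
rational points in polynomial time.
\end{lemma}
\begin{proof}
Number the players $1,\dots,n$. The polytope $\cC_M$ is described by inequalities
of the forms $\pm\gamma_i\le c$ and $\pm\gamma_i\pm\gamma_h\le c$ with $i\neq h$.
As is well known, Fourier--Motzkin elimination preserves these forms, provided we
halve inequalities $\pm2\gamma_i\le c$ and discard those without variables. We
keep only the strongest inequality with each left side, so that $O(n^2)$ remain.
An elimination at most doubles the largest absolute value of the constants, and
at most doubles their common denominator. So in polynomial time we obtain such a
description of the projection $\cC^{(j)}$ of $\cC_M$ onto the first $j$
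coordinates, for every $j$.

Over a point $(\gamma_1,\dots,\gamma_{j-1})$ of $\cC^{(j-1)}$, the fibre of
$\cC^{(j)}$ is a nonempty bounded interval $[\ell_j,u_j]$. Here $\ell_j$ is a
maximum, and $u_j$ a minimum, of functions of the form $c$ or $c\pm\gamma_i$ with
$i<j$. Define $\gamma=\Pi x$ one coordinate at a time by
\[
\gamma_j=\max\{\ell_j,\min\{x_j,u_j\}\},\qquad j=1,\dots,n.
\]
Then $\Pi x\in\cC_M$, and $\Pi x=x$ for $x\in\cC_M$. Maxima and minima of
$1$-Lipschitz functions are $1$-Lipschitz, so by induction each $\gamma_j$ is a
$1$-Lipschitz function of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rational}]
Compute a maximum weight matching $M$, and test by linear programming whether
$\cC_M$ is empty. If it is, there is no stable outcome, by
Lemma~\ref{lem:stable}. Assume it is not.

For a pattern $\pi$ with matching $M$, consider the linear program
\begin{equation}\label{eq:LP}
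\text{minimize }\eta\quad\text{subject to \eqref{eq:P1} and }\
|r_{ji}f_i(\gamma)-r_{ij}f_j(\gamma)|\le\eta\ \text{ for all }(ij)\in M.
\end{equation}
Its length is polynomial in the input length, uniformly in $\pi$. By Cramer's
rule we can compute a polynomially bounded integer $q$ such that, for every $\pi$
for which \eqref{eq:LP} is feasible, its value is either $0$ or greater than
$2^{-q}$.

By Lemmas~\ref{lem:S} and \ref{lem:retract}, the map $\sS\Pi$ is non-expansive and
sends $[0,W]^V$ into $\cC_M\subseteq[0,W]^V$. After rescaling the cube,
Theorem~\ref{thm:fp} finds in polynomial time a point $x$ with
$\norm{\sS\Pi x-x}\le2^{-q-1}$. Let $\gamma=\Pi x$. Since $\Pi$ fixes
$\sS\gamma$,
\[
\norm{\sT\gamma-\gamma}=2\norm{\sS\gamma-\gamma}=2\norm{\Pi\sS\gamma-\Pi x}
\le2\norm{\sS\gamma-x}\le2^{-q}.
\]
Form $\pi$ by choosing, for each matched $i$, a function $f_i\in\cF_i$ that is
smallest at $\gamma$. By \eqref{eq:residual}, the pair $(\gamma,2^{-q})$ is
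feasible for \eqref{eq:LP}. So the value of \eqref{eq:LP} is $0$, which means
that $P_\pi$ is nonempty. Linear programming finds a vertex of it.
\end{proof}

For Lemma~\ref{lem:short} we use the decomposition of Frank and Tardos \cite{FT}.
The following form, for real vectors, is established in \cite[Section~2.4]{LXF}.

\begin{lemma}[\cite{FT,LXF}]\label{lem:FT}
Given a nonzero $X\in\R^d$ and an integer $B\ge2$, one can compute in
$\poly(d,\log B)$ operations integer vectors $z_1,\dots,z_p$ of length
$\poly(d,\log B)$, where $p\le d$, and reals $\lambda_1,\dots,\lambda_p>0$ with
\[
X=\sum_{j=1}^p\lambda_jz_j,\qquad
\Bigl\lVert X-\sum_{h\le j}\lambda_hz_h\Bigr\rVert\le\frac{\lambda_j}{2B}
\quad(j=1,\dots,p).
\]
On rational input, all intermediate numbers have polynomial length.
\end{lemma}

Let $a$ be an integer vector with $\norm{a}_1\le B$. If $a\cdot z_j=0$ for all
$j$, then $a\cdot X=0$. Otherwise let $j$ be the first index with
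$a\cdot z_j\neq0$. Then $|a\cdot X-\lambda_j\,a\cdot z_j|\le\lambda_j/2$, so
\begin{equation}\label{eq:lead}
a\cdot X\text{ has the sign of }a\cdot z_j,\qquad\text{and}\qquad
|a\cdot X|\ge\lambda_j/2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $X(w,\theta)$ be the vector of the monomials $w_e\theta^\nu$ with
$|\nu|\le D$. Its dimension is at most $|E|(D+1)^k$. Test polynomials are the
forms $a\cdot X$ with $a$ integral and $\norm{a}_1\le B$.

\medskip\noindent\emph{Step 1: a point on the curve.}
Let $Q$ be a test polynomial, and expand $Q(w,\theta(\tau))$ in powers of $\tau$.
The coefficients are integer linear forms in $X(w,\theta)$, whose $\ell_1$ norms
sum to at most $2^DB$. In particular their absolute values sum to at most
$2^DBW$. Apply Lemma~\ref{lem:FT} to $X(w,\theta)$ with $2^DB$ in place of $B$. By
\eqref{eq:lead} this gives a number $\eta\in(0,W]$, independent of $Q$, such that
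every nonzero coefficient has absolute value at least $\eta$. Put
\[
\tau_0=\frac{\eta}{2^{D+1}BW},\qquad\bar\theta=\theta(\tau_0).
\]
On $(0,\tau_0]$ the lowest nonzero term of $Q(w,\theta(\tau))$, if there is one,
outweighs all the others together. So the hypothesis of (b) is equivalent to
$Q(w,\bar\theta)>0$.

\medskip\noindent\emph{Step 2: a small system that implies (a) and (b).}
Now let $z_j,\lambda_j$ $(j\le p)$ be the decomposition of $X(w,\bar\theta)$ with
parameter $B$. For $\mu\in\R^p$ define weights
$w_e(\mu)=\sum_j\mu_j(z_j)_{e,0}$, using the coordinates with $\nu=0$. Thus
$w(\lambda)=w$. Consider the following system in $\mu\in\R^p$ and $\xi\in\R^k$:
\begin{equation}\label{eq:system}
B\,\Bigl\lVert X(w(\mu),\xi)-\sum_{h\le j}\mu_hz_h\Bigr\rVert<\mu_j
\qquad(j=1,\dots,p).
\end{equation}
It holds at $(\lambda,\bar\theta)$. We claim that for any solution $(\mu,\xi)$,
the data $w'=w(\mu)$ and $\theta'=\xi$ satisfy (a) and (b).

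Let $Q=a\cdot X$, and suppose first that $Q(w,\bar\theta)\ne0$. Let $j$ be the
first index with $a\cdot z_j\ne0$. By \eqref{eq:system},
$|Q(w',\theta')-\mu_j\,a\cdot z_j|<\mu_j$. So $Q(w',\theta')$ has the sign of
$a\cdot z_j$, which by \eqref{eq:lead} is the sign of $Q(w,\bar\theta)$. This
proves (b), and also (a) when $Q(w)\ne0$. If $Q$ does not involve $\theta$ and
$Q(w)=0$, then \eqref{eq:lead} forces $a\cdot z_j=0$ for all $j$, and hence
$Q(w')=\sum_j\mu_j\,a\cdot z_j=0$. The claim follows. Applying (b) to $w_e$,
$w_e\theta_l$ and $w_e(1-\theta_l)$ shows further that $w'>0$ and
$\theta'\in(0,1)^k$.

\medskip\noindent\emph{Step 3: a short rational solution.}
The system \eqref{eq:system} has too many variables for the general algorithms of
real algebra. But it is linear in $\mu$, and the solution we already know lets us
eliminate $\mu$. Replacing each bound on an absolute value by two inequalities,
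write the system as $N(\xi)\mu>0$. The entries of the matrix $N$ are integer
polynomials in $\xi$ of degree at most $D$. The two rows that come from one
absolute value add up to the form $2\mu_j$, so $N(\bar\theta)$ has rank $p$.

A positive multiple of $\lambda$ lies in the polyhedron
$\{\mu:N(\bar\theta)\mu\ge\mathbf 1\}$. We move from it to a vertex. While the
tight rows have rank less than $p$, take a nonzero vector in their kernel, and
move along it or its negative until another row becomes tight. This happens at
most $p$ times. On rational input the numbers stay short, since the directions
are computed from rows of $N(\bar\theta)$ and the step lengths solve a triangular
linear system.

Let $K$ be a set of $p$ independent rows that are tight at the vertex, and define
\[
\mu(\xi)=\pm\operatorname{adj}\bigl(N_K(\xi)\bigr)\mathbf 1,
\]
with the sign of $\det N_K(\bar\theta)$. Then $\mu(\bar\theta)$ is a positive
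multiple of the vertex. Hence
\begin{equation}\label{eq:small}
N(\xi)\,\mu(\xi)>0
\end{equation}
holds at $\xi=\bar\theta$. This is a system of strict inequalities between
integer polynomials in only $k$ variables. Their number, degrees and coefficient
lengths are $\poly(|E|,D,\log B)$, and for fixed $k$ we can write them down by
interpolation within the same bound.

For fixed $k$, a cylindrical algebraic decomposition for these polynomials can be
computed in polynomial time, with a rational sample point in each
full-dimensional cell \cite{Collins}. The solution set of \eqref{eq:small} is a
nonempty open union of cells, so it contains one of these sample points, say
$\xi$. (For $k=0$ there is nothing to find.) Then $(\mu(\xi),\xi)$ is a rational
solution of \eqref{eq:system} of length $\poly(|E|,D,\log B)$, and Step 2
completes the proof.
\end{proof}

\section{Stochastic Games are Unavoidable}\label{sec:hard}

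The algorithm for equal bargaining powers \cite{KT} needs nothing like
Theorem~\ref{thm:fp}. This section explains why unequal powers are different.

A \emph{simple stochastic game} has two terminals, with payoffs $0$ and $1$, and a
nonempty set $U$ of other vertices. Each $v\in U$ has two successors $v',v''$, and
is a max vertex, a min vertex, or a random vertex with a probability
$p_v\in(0,1)$. The game is \emph{stopping} if play reaches a terminal almost
surely, from every vertex and however the successors of max and min vertices are
chosen. Its \emph{value} $y^*$ is then the unique real vector $y$ that equals the
payoff at each terminal and satisfies
\begin{equation}\label{eq:ssg}
y_v=\max\{y_{v'},y_{v''}\},\qquad y_v=\min\{y_{v'},y_{v''}\},\qquad
y_v=p_vy_{v'}+(1-p_v)y_{v''}
\end{equation}
at the three kinds of vertices, respectively. Its entries lie in $[0,1]$. The
classical problem has $p_v\equiv1/2$, and reduces in polynomial time to the
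stopping case \cite{Condon}.

We say that an instance has \emph{bargaining powers} $(\rho_i)_{i\in V}$ if
$r_{ij}=\rho_i/(\rho_i+\rho_j)$ on every edge.

\begin{theorem}\label{thm:hard}
Fix a rational $\beta>1$. From a stopping simple stochastic game one can
construct, in strongly polynomial time, a bipartite instance with $6|U|+8$
players and numbers $H,\delta>0$ with the following properties.
\begin{enumerate}
\item The instance has exactly one UD solution. In it, a designated player $v^+$
earns $H+\delta y^*_v$, for each $v\in U$.
\item If $p_v\equiv1/2$, then every bargaining power is $1$ or $\beta$, and the
weights lie in a set of at most six numbers that depends only on $\beta$.
\end{enumerate}
\end{theorem}

The construction is in Appendix~\ref{app:hard}. The obstacle is that dependence
between game vertices is directed, whereas an edge of a network is an alternative
for both of its ends. Unequal powers remove this symmetry. A strong player has a
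larger value of $s_i$ than her weak partner. So she can have her best alternative
on an edge whose slack is too large to matter to the player at its other end, and
such an edge carries information in one direction only.

Thus \emph{any exact algorithm for UD solutions solves simple stochastic games,
however small the fixed difference in bargaining powers.} In the other direction,
Theorems~\ref{thm:main} and \ref{thm:hard} together solve stopping games in
strongly polynomial time whenever the number of distinct probabilities is fixed,
with no limit on the number of random vertices.

\paragraph{Further directions.}
The main remaining question is whether Theorem~\ref{thm:main} holds with a bound
that is polynomial in $k$ as well. Our proof loses a factor exponential in $k$
already in the number of monomials $w_e\theta^\nu$. It would also be useful to
have a practical exact algorithm, since the known proofs of Theorem~\ref{thm:fp}
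give polynomials of high degree. By Theorem~\ref{thm:hard}, progress on either
question would carry over to stochastic games.

\appendix

\section{Appendix to Section \ref{sec:local}}\label{app:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
The set $\cC_M$ is convex, has diameter at most $1$, and is preserved by $\sS$. So
all the iterates are stable. Let $d_t=\norm{\gamma^t-\gamma^{t-1}}$. We show by
induction that $d_t\le2/(t+2)$. We have $d_1\le1/3$, and for $t\ge1$,
\[
\gamma^{t+1}-\gamma^t=\frac{t+1}{t+3}\,(\sS\gamma^t-\sS\gamma^{t-1})
+\frac{2}{(t+2)(t+3)}\,(\sS\gamma^{t-1}-\gamma^0).
\]
Hence $d_{t+1}\le\frac{2(t+1)+2}{(t+2)(t+3)}=\frac2{t+3}$. Also
$\sS\gamma^t-\gamma^{t+1}=\frac2{t+3}(\sS\gamma^t-\gamma^0)$. Together these give
\[
\norm{\sT\gamma^t-\gamma^t}=2\norm{\sS\gamma^t-\gamma^t}
\le2\Bigl(\frac2{t+3}+d_{t+1}\Bigr)\le\frac8{t+3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
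Let $N=\lceil1/(8\eps)\rceil-1$, so that $N\ge4$ and $N\eps<1/8$. Take the path
$u_1,v_1,u_2,v_2,\dots,u_N,v_N,z$. The last edge has weight $c\in\{1/4,3/4\}$ and
all the others have weight $1$. On every edge, the end $v_j$ has split fraction
$1/3$. The unique maximum weight matching is $M=\{(u_jv_j):j\le N\}$, so every
stable outcome uses it. For both values of $c$ we start from the stable outcome
in which each $v_j$ earns $1$ and everybody else earns $0$.

Consider an $\eps$-UD solution, and let $x_j$ be the earning of $u_j$. Put
\[
\sigma_0=x_1,\qquad\sigma_j=x_{j+1}-x_j\quad(1\le j<N),\qquad\sigma_N=1-c-x_N.
\]
Stability says that all the $\sigma_j$ are nonnegative. It follows that
$s_{u_j}=\sigma_{j-1}$ and $s_{v_j}=\sigma_j$. By \eqref{eq:residual},
$|\sigma_{j-1}-2\sigma_j|\le3\eps$. Since $\sigma_0\le1$, induction gives
$\sigma_j\le2^{-j}+3\eps$. Therefore
\[
0\le1-c-x_4=\sum_{j=4}^N\sigma_j\le\frac18+3N\eps<\frac12.
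\]
So $x_4>1/4$ if $c=1/4$, and $x_4\le1/4$ if $c=3/4$. The earning announced by
$u_4$ must therefore depend on $c$. Initially only $v_N$ and $z$ know $c$, and the
distance from $v_N$ to $u_4$ is $2N-7\ge\frac1{4\eps}-9$.
\end{proof}

\section{A Network that Simulates a Stochastic Game}\label{app:hard}

We prove Theorem~\ref{thm:hard}. First write all three equations \eqref{eq:ssg} in
the single form
\begin{equation}\label{eq:uniform}
y_v=p_v\max_{u\in A_v}y_u+(1-p_v)\min_{u\in C_v}y_u.
\end{equation}
For a random vertex take $A_v=\{v'\}$ and $C_v=\{v''\}$. For a max vertex take
$A_v=\{v',v''\}$, $C_v=\{v\}$ and $p_v=1/2$. For a min vertex take $A_v=\{v\}$,
$C_v=\{v',v''\}$ and $p_v=1/2$. Define $L_v,L'_v\ge\beta$ by
\[
L_v+1=\frac{(1+\beta)(1-p_v)}{\min\{p_v,1-p_v\}},\qquad
L'_v+1=\frac{(1+\beta)\,p_v}{\min\{p_v,1-p_v\}},
\]
and let $H=1+2\max_v\max\{L_v,L'_v\}$ and $\delta=(\beta-1)/(\beta+1)$.

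\paragraph{The instance.}
A \emph{cell} $u$ is a buyer $u^+$ and a seller $u^-$, joined by an edge of weight
$2H$. There is a cell for every vertex of the game, including the terminals, and
there are two more cells $a_v,c_v$ for every $v\in U$. Let $M$ be the matching
formed by the cells. We parametrize $\cA_M$ by $\gamma_{u^\pm}=H\pm x_u$.

A \emph{link} $u\to\tilde u$ of length $\ell$ is an edge $(u^+,\tilde u^-)$ of
weight $2H-\ell$. Its slack is $x_u-x_{\tilde u}+\ell$. For each $v\in U$ we add
\begin{itemize}
\item \emph{short} links $c_v\to v$ and $v\to a_v$, of length $1$;
\item \emph{long} links $a_v\to u$ of length $L_v$, for $u\in A_v$;
\item \emph{long} links $u\to c_v$ of length $L'_v$, for $u\in C_v$.
\end{itemize}
For each terminal $u$, with payoff $y^*_u$, we add two players who are unmatched
in $M$. One is a seller joined to $u^+$ by an edge of weight $H+\delta y^*_u-1$.
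The other is a buyer joined to $u^-$ by an edge of weight $H-\delta y^*_u-1$.
These two edges have slacks $1\pm(x_u-\delta y_u^*)$, and we call them short too.

Player $a_v^+$ has bargaining power $L_v$, player $c_v^-$ has power $L'_v$, and
everybody else has power $1$. The graph is bipartite, it has $6|U|+8$ players, and
its weights are positive. If $p_v\equiv1/2$, then $L_v=L'_v=\beta$ and
$H=2\beta+1$, and the weights are $2H$, $2H-1$, $2H-\beta$, $H-1$ and
$H-1\pm\delta$. This proves property 2.

\paragraph{The intended solution.}
The players $a_v^+$ and $c_v^-$ have no short edge. Every other matched player has
exactly one. Call $x$ \emph{regular} if, for every matched player $i$, the minimum
that defines $s_i$ is attained on her short edge if she has one, and on a long
link otherwise.

By \eqref{eq:residual}, a fixed point of $\sT$ is a point at which $s_i/\rho_i$
agrees for the two players of each cell. For regular $x$, this says that
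$x_u=\delta y^*_u$ at the terminals, and that for every $v\in U$,
\begin{equation}\label{eq:gadget}
\frac{x_{a_v}-\max_{A_v}x+L_v}{L_v}=x_v-x_{a_v}+1=x_{c_v}-x_v+1
=\frac{\min_{C_v}x-x_{c_v}+L'_v}{L'_v}.
\end{equation}
Write $\phi_v$ for the common value. Then \eqref{eq:gadget} is equivalent to
\begin{equation}\label{eq:solved}
\phi_v-1=x_v-x_{a_v}=x_{c_v}-x_v
=\frac{x_v-\max_{A_v}x}{L_v+1}=\frac{\min_{C_v}x-x_v}{L'_v+1}.
\end{equation}
Since $(L_v+1)/(L'_v+1)=(1-p_v)/p_v$, the last equality is \eqref{eq:uniform} for
$x$. So \eqref{eq:gadget} and the terminal conditions have exactly one solution
$x^*$, and it equals $\delta y^*$ on the vertices of the game. Let $\gamma^*$ be
the corresponding point of $\cA_M$.

We check that $x^*$ is regular. By \eqref{eq:solved}, $x^*_{a_v}$ and $x^*_{c_v}$
are convex combinations of entries of $\delta y^*$. So all entries of $x^*$ lie in
$[0,\delta]$, and $|\phi_v-1|<\delta/2$. Every short edge therefore has slack in
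$(1-\delta/2,1+\delta/2)$. Every long link added for $v$ has slack at least
\[
\beta\phi_v>\beta(1-\delta/2)>1+\delta/2.
\]
Finally, every matched player earns more than $H-1$, which exceeds $1+\delta/2$
and all the numbers $L_v\phi_v$ and $L'_v\phi_v$. These comparisons are strict, so
a whole neighborhood of $x^*$ is regular. Hence $(\gamma^*,M)$ is a UD solution,
and $\gamma^*$ is an isolated fixed point of $\sT$.

\paragraph{Uniqueness.}
At $\gamma^*$ all edges outside $M$ have positive slack, and all matched players
have positive earnings. So every other matching has weight less than
$\sum_i\gamma^*_i$, which is the weight of $M$. By Lemma~\ref{lem:stable}, every
UD solution uses $M$.

It remains to exclude a second fixed point $\tilde\gamma$ of $\sT$. We use a
standard argument for non-expansive maps (cf.\ \cite{Bruck}). Let
$d=\norm{\tilde\gamma-\gamma^*}>0$. For $0<\eta<d$, the set
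\[
\{\gamma\in\cA_M:\ \norm{\gamma-\gamma^*}\le\eta,\ \norm{\gamma-\tilde\gamma}\le d-\eta\}
\]
is nonempty, compact and convex, and $\sT$ maps it into itself. By Brouwer's
theorem it contains a fixed point, whose distance from $\gamma^*$ is exactly
$\eta$. For small $\eta$ this contradicts the isolation of $\gamma^*$. This proves
property 1, and completes the proof of Theorem~\ref{thm:hard}.\qed

\end{document}
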